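# Exact correlations of the sliding charge-density wave in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the sliding state of the three-dimensional Fukuyama–Lee–Rice lattice model without a closure approximation. A change of disorder variables turns every local average into a determinant, whose disconnected terms cancel. The resulting series converges uniformly in the volume whenever the pinning amplitude is below a fixed multiple of the velocity. In this range we determine the non-linear conductivity, and prove linear growth of phase fluctuations, exponential decay of velocity correlations, and narrow-band noise. The time-averaged pinning force has negative correlations decaying as $r^{-6}$, as in the Abelian sandpile. In the continuum high-velocity regime the phase correlation length is twice its Hartree value. For Gaussian disorder we prove that this length stays bounded as the velocity tends to zero.

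## 1 Introduction

Impurities hold an incommensurate charge-density wave (CDW) in place until the electric field exceeds a threshold. Beyond it the wave slides, carrying a non-ohmic current with a periodic component [1]. We describe this motion by the elastic model of Fukuyama, Lee and Rice [2], at zero temperature and without phase slips.

Sneddon, Cross and Fisher [3] expanded around uniform motion and found a square-root correction to Ohm's law. Werner and Eckern [4] went further with a self-consistent Hartree approximation. They obtained phase fluctuations growing as $r/L_1$, short-ranged velocity correlations, and a line spectrum of noise. In their reduced units $L_1\simeq(8v)^{1/2}$ at high velocity $v$. At low velocity their numerical solution gives $L_1\propto v^{-0.12}$ and a relative velocity variance $\propto v^{-0.75}$.

Renormalization group work traces the roughness of the phase to a static random force generated by the motion [5–8]. It has since reached high loop order, and has related the depinning transition to sandpiles and to a fermionic field theory [6,9,10]. These calculations provide no bounds on their errors. The mathematical work known to us concerns the existence and uniqueness of sliding states [11,12], or pinning versus ballistic motion of interfaces [13]. It does not determine correlations in the sliding state.

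The obstacle is present at every velocity. The static distortion grows with the size of the sample, and it enters the argument of the pinning force. It therefore cannot be treated as small.

Here we remove this obstacle by taking the *distorted* impurity phases as integration variables. This gives a convergent solution of the sliding state for pinning amplitudes $g\le cv$, with $c$ an absolute constant. The range contains arbitrarily strong disorder at high velocity and arbitrarily low velocity at weak disorder. The leading terms are accessible to formal perturbation theory [3,7]. To our knowledge the convergence, the control of all distances, and the power-law force correlations at finite velocity are new.

Section 2 defines the model, Sec. 3 changes variables, and Sec. 4 proves convergence. Section 5 derives the physical results, and Sec. 6 concludes. The appendices contain a kernel estimate and a separate argument valid down to zero velocity.

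## 2 Phase dynamics

On the torus $(\mathbb Z/L\mathbb Z)^3$ with $N=L^3$ sites, consider
$$\dot\varphi_x=\Delta\varphi_x+E+m^2(vt-\varphi_x)+\mathrm{Re}\,(\xi_xe^{i\varphi_x}).\tag{1}$$
The lattice Laplacian has symbol $-\omega_p=-2\sum_j(1-\cos p_j)$. The $\xi_x$ are independent and identically distributed, with a uniform phase independent of the modulus. We write $s=\langle|\xi|^2\rangle>0$.

For $m=0$ this is the overdamped equation of [4] on a lattice, with a factor $i$ absorbed in $\xi$. The spring, $0\le m\le1$, is the usual infrared regulator and is needed only for the argument of Appendix B.

An overbar denotes a time average. A *sliding state* of velocity $v>0$ is a pair $(E,\varphi)$ solving (1) with
$$\varphi_x=vt+h_x+u_x(t),\qquad u_x(t+2\pi/v)=u_x(t),\qquad \overline{u_x}=0,\qquad\sum_xh_x=0 .$$
The last condition fixes the origin of time. The phase and velocity correlations are
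$$2M(x)=\bigl\langle\overline{(\varphi_x-\varphi_0)^2}\bigr\rangle,\qquad \mathcal C(x,t)=v^{-2}\bigl\langle\overline{\dot u_x(\cdot+t)\,\dot u_0(\cdot)}\bigr\rangle .\tag{2}$$

There is at most one sliding state, by Middleton's no-passing argument [11]. Let $(E,\varphi)$ and $(E',\varphi')$ be two of them. The difference $d=\varphi'(\cdot+\tau)-\varphi$ is periodic, with space-time mean $v\tau$. Choose $\tau$ so that $\min d=0$; then $\tau\ge0$. At a zero $(x,t)$ we have $\dot d_x=0$, so
$$0=\sum_{y\sim x}d_y+E'-E+m^2v\tau .\tag{3}$$
Hence $E'\le E$, and by symmetry $E'=E$. Now (3) forces $d$ to vanish at the neighbours of $x$, and then at every site. Thus $d\equiv0$ and $\tau=0$.

Define the distorted disorder $\zeta_x=\xi_xe^{ih_x}$, the force $f_x=\mathrm{Re}\,(\zeta_xe^{ivt+iu_x})$, and its time average $F_x$. The oscillating and static parts of (1) are
$$\dot u+(m^2-\Delta)u=f-F,\tag{4}$$
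$$h=GF,\qquad E=v-N^{-1}\sum_xF_x ,\tag{5}$$
where $G(x)=N^{-1}\sum_{p\ne0}e^{ipx}/(m^2+\omega_p)$.

Throughout, $C$ denotes absolute constants. We use the standard bounds, uniform in $L$ and $m$,
$$G(0)\le C,\qquad |\nabla G(x)|\le C(1+|x|)^{-2}.\tag{6}$$
As $L\to\infty$ and $m\to0$, $G$ tends pointwise to the Green function of $\mathbb Z^3$. That function equals $1/(4\pi|x|)$, plus smooth homogeneous terms of degrees $-3$ and $-5$, plus $O(|x|^{-7})$ [14].

## 3 Change of disorder variables

At fixed $\zeta$, Eq. (4) contains no zero frequency and is therefore local. Its propagators are $K_n=(inv+m^2-\Delta)^{-1}$ with $n\neq0$. Appendix A shows that there are absolute constants $c_0\le\frac12$ and $C_0\ge1$ such that
$$\sum_x|K_n(x)|\,w(|x|)\le\frac{C_0}{|n|v},\qquad w(r)=(1+vr)e^{\mu r},\qquad \mu=c_0\min(1,\sqrt v).\tag{7}$$

We solve (4) by a power series. Let $P$ be a monomial in the $\zeta_y$ and $\zeta_y^*$. We use the following notation:

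- $|P|$ is its degree, and its support is the set of sites that occur in it.
- $r_x(P)$ is the largest distance from $x$ to the support.
- $q_P(y)$ is the exponent of $\zeta_y$ minus that of $\zeta_y^*$. The *charge* of $P$ is $\sum_yq_P(y)$.

For a series $O=\sum_PO_PP$, let $O^{(n)}$ be its part of charge $n$, and put
$$\|O\|_x=\sum_P|O_P|\,R^{|P|}\,w(r_x(P)),\qquad R=\frac{v}{4C_0}.$$
Since $w$ is increasing and $w(r+r')\le w(r)w(r')$, this norm is submultiplicative, and $\|O\|_x\le w(|x-y|)\|O\|_y$.

Consider the fixed-point problem
$$U_x=\sum_{n\ne0}\sum_yK_n(x-y)f_y^{(n)},\qquad f_y=\tfrac12\bigl(\zeta_ye^{iU_y}+\zeta_y^*e^{-iU_y}\bigr).$$
On the ball $\max_x\|U_x\|_x\le\frac12$ we have $\|f_y\|_y\le Re^{1/2}<2R$. By (7), the right side maps this ball into itself with Lipschitz constant at most $\frac12$. Its fixed point is real and covariant under the lattice symmetries.

The function $u_x(t)=U_x(\zeta e^{ivt})$ solves (4) whenever $\max|\zeta_y|\le R$, with $F_x=f_x^{(0)}$. The relative velocity $\dot u_x/v$ is given by the series $W_x=\sum_n inU_x^{(n)}$. The factor $1/|n|$ in (7) controls this series too, and we obtain
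$$\|U_x\|_x\le\tfrac12,\qquad\|W_x\|_x\le\tfrac12,\qquad\|F_x\|_x\le v/2 .\tag{8}$$
Each coefficient is a polynomial in finitely many values of the $K_n$. With $K=K_1$, the lowest terms are
$$U_x=\mathrm{Re}\,(K\zeta)_x+\dots,\qquad F_x=\tfrac12\,\mathrm{Im}\,[\zeta_x^*(K\zeta)_x]+\dots\tag{9}$$

Now assume $|\xi_x|\le g<R$ and fix the moduli. Let $\alpha_x=\arg\zeta_x$. By (5), each $\alpha$ gives a sliding state for the impurity phases
$$\beta=\alpha-GF(\alpha).$$
This smooth map of the $N$-torus is homotopic to the identity, so it has degree one and is onto. A sliding state therefore exists for every sample. By uniqueness $\beta$ determines $h$, and hence $\alpha=\beta+h$, so the map is also one-to-one.

Changing variables gives, for any continuous $O(\zeta)$,
$$\langle O\rangle=\bigl\langle O\,\det(1-BG)\bigr\rangle_0,\qquad B_{xy}=\frac{\partial F_x}{\partial\alpha_y}.\tag{10}$$
In $\langle\cdot\rangle_0$ the $\zeta_x$ are independent and distributed like the $\xi_x$.

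The determinant is of the kind used by Parisi and Sourlas [15]. In a pinned system their method is spoiled by multiple solutions. Here the solution is unique and (10) is exact.

## 4 Convergent expansion

A *vertex* is a pair $\gamma=(x_\gamma,P_\gamma)$, where $P_\gamma$ is a monomial of $F_{x_\gamma}$ with coefficient $F_\gamma$. We call $x_\gamma$ the root and abbreviate $q_\gamma=q_{P_\gamma}$ and $r_\gamma=r_{x_\gamma}(P_\gamma)$. Every vertex has charge zero. Those with $r_\gamma=0$ have $q_\gamma=0$, do not contribute to $B$, and are omitted.

Expanding in principal minors and using linearity in each row, we find
$$\det(1-BG)=\sum_\Gamma z_\Gamma P_\Gamma\det\mathcal G_\Gamma,\qquad \mathcal G_{\gamma\gamma'}=(Gq_\gamma)(x_{\gamma'}).$$
Here $\Gamma$ runs over finite sets of vertices, $z_\Gamma=\prod(-iF_\gamma)$, and $P_\Gamma=\prod P_\gamma$. A set with a repeated root has two equal columns and contributes zero. At finite $N$ the sum converges absolutely.

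**Cancellation of disconnected terms.** Call $\Gamma$ *attached* to a set $S$ if each of its vertices is joined to $S$ by a chain of overlapping supports within $\Gamma$. We write $\Gamma\to P$ when $S$ is the support of $P$. The central identity is
$$\langle O\rangle=\sum_PO_P\sum_{\Gamma\to P}z_\Gamma\,\langle PP_\Gamma\rangle_0\,\det\mathcal G_\Gamma .\tag{11}$$

To prove it, split an arbitrary $\Gamma$ into its maximal attached part $\Gamma_1$ and the rest $\Gamma_2$. Fix $P$ and $\Gamma_1$, and let $S'$ be the support of $PP_{\Gamma_1}$. Then $\Gamma_2$ ranges over all sets of vertices whose supports avoid $S'$, and the free average factorizes.

Sum over those $\Gamma_2$ with a given nonempty root set $I$. The corresponding rows of the determinant become rows of $-B'G$, where $B'=\partial F'/\partial\alpha$ and $F'$ is $F$ with $\zeta=0$ on $S'$. All other rows are constant. By the Laplace and Cauchy–Binet expansions, the result is a linear combination, with constant coefficients, of the minors $\det(\partial F'_I/\partial\alpha_J)$.

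Each such minor integrates to zero over $\alpha_J$, because $\bigwedge_{x\in I}dF'_x$ is an exact form on a torus. Only $\Gamma_2=\emptyset$ survives, which proves (11).

**Convergence.** We combine Gram's inequality, as in fermionic expansions [16], with the usual polymer estimate [17]. Since $\mathcal G_{\gamma\gamma'}=(G^{1/2}q_\gamma,G^{1/2}\delta_{x_{\gamma'}})$,
$$|\det\mathcal G_\Gamma|\le\prod_{\gamma\in\Gamma}G(0)|P_\gamma| .$$
The same estimate applies to minors.

With a large absolute constant $C_1\ge G(0)$, fixed below, define
$$a_\gamma=C_1|F_\gamma|\,g^{|P_\gamma|}\,|P_\gamma|\,r_\gamma e^{\mu r_\gamma}.$$
By translation covariance, for every site $y$,
$$\sum_{\gamma:\ y\in\operatorname{supp}P_\gamma}a_\gamma e^{|P_\gamma|}\le C_1\frac{\|F_0\|_0}{v}\,\max_{k\ge2}k^2\Bigl(\frac{eg}{R}\Bigr)^k .\tag{12}$$
By (8), we can choose an absolute $c>0$ such that $eg\le R$ and (12) is at most one for all $g\le2cv$.

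Let $Z_j(S)$ be the sum of $\prod a_\gamma$ over the sets attached to $S$ by chains of at most $j$ vertices. Group the vertices along a forest of shortest chains. Starting from $Z_0=1$, induction and (12) give
$$Z_j(S)\le\prod_{\gamma\text{ meeting }S}\bigl[1+a_\gamma Z_{j-1}(\operatorname{supp}P_\gamma)\bigr]\le e^{|S|}.$$
Consequently
$$\sum_P|O_P|\,g^{|P|}e^{\mu r_x(P)}\sum_{\Gamma\to P}\ \prod_{\gamma\in\Gamma}a_\gamma\le\|O\|_x .\tag{13}$$

Every site and root in a term of (11) lies within distance $\ell=r_x(P)+2\sum r_\gamma$ of $x$. Thus the terms with $\ell\ge\ell_0$ sum to at most $e^{-\mu\ell_0/2}\|O\|_x$. For $g\le cv$, those of total degree at least $k$ sum to at most $(g/2cv)^k\|O\|_x$.

Only finitely many terms have bounded $\ell$ and degree, and each of them converges as $L\to\infty$ and $m\to0$. Hence $\langle O\rangle$ converges for any product $O$ of the series in (8).

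**Distant observables.** Apply (11) to $OO'$, with monomials $P$ and $P'$, and now put $\ell=r_0(P)+r_x(P')+2\sum r_\gamma$. In both $\langle OO'\rangle$ and $\langle O\rangle\langle O'\rangle$, the terms with $\ell\ge|x|/4$ sum to at most $\|O\|_0\|O'\|_xe^{-\mu|x|/8}$.

In each remaining term, $\Gamma$ consists of a cluster $\Gamma_1\to P$ within distance $|x|/4$ of the origin and a cluster $\Gamma_2\to P'$ within that distance of $x$. The free average factorizes, and these terms are in one-to-one correspondence in the two expansions. They differ only in their determinants, which are the values at $\lambda=1$ and $\lambda=0$ of
$$\Phi(\lambda)=\det\begin{pmatrix}A_1&\lambda X\\ \lambda Y&A_2\end{pmatrix},\qquad A_j=\mathcal G_{\Gamma_j}.$$
Because $q_\gamma$ has total charge zero, (6) bounds the entries of $X$ and $Y$ in row $\gamma$ by $C|P_\gamma|r_\gamma|x|^{-2}$.

Let $n=|\Gamma|\ge1$ and $\lambda_0=|x|^2/\sqrt n$. Since $n<|x|/8$, we have $\lambda_0\ge2$. Put the Gram vectors of $A_1$ and $A_2$ in orthogonal spaces. Append to each row vector its row of $\lambda X$ or $\lambda Y$, and to each column vector the corresponding unit vector. This is a Gram representation of the whole matrix, so
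$$|\Phi(\lambda)|\le\prod_\gamma C|P_\gamma|r_\gamma\qquad\text{for }|\lambda|\le\lambda_0 .$$

The polynomial $\Phi$ is even, and its expansion reads
$$\Phi(1)-\Phi(0)=-\operatorname{tr}\bigl(\operatorname{adj}A_1\,X\,\operatorname{adj}A_2\,Y\bigr)+\text{remainder}.\tag{14}$$
By Cauchy's estimate, the two terms on the right are at most $|x|^{-4}$ and $|x|^{-8}$, respectively, times $\prod C_1|P_\gamma|r_\gamma$. We fix $C_1$ here, large enough to absorb the factors $n$ and $2n^2$.

Summing as in (13), we obtain for the covariance
$$|\langle O;O'\rangle|\le C\|O\|_0\|O'\|_x\Bigl[e^{-\mu|x|/8}+(1+|x|)^{-4}\Bigr].\tag{15}$$
If $O$ has no part of charge zero, then $\langle PP_{\Gamma_1}\rangle_0=0$ and *the power-law term is absent*. All the estimates bound absolute values term by term. The part of degree at least $k$ therefore obeys (15) with an extra factor $(g/2cv)^k$.

## 5 Results and discussion

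Until the last part of this section we assume $|\xi_x|\le g\le cv$. The limits $L\to\infty$ and $m\to0$ may be taken in any manner, and $m=0$ is allowed. If $\xi=g\chi$ with a fixed law for $\chi$, all averages below are convergent power series in $g^2$.

**Conductivity.** Equations (5), (9) and (13) give the limit of $\langle E\rangle$,
$$E(v)=v+\frac s2\int\!\frac{d^3p}{(2\pi)^3}\,\frac{v}{v^2+\omega_p^2}+O(g^4/v^3).\tag{16}$$
The field is self-averaging, since (15) and dominated convergence yield
$$N\operatorname{Var}E\to D:=\sum_x\langle F_0;F_x\rangle .\tag{17}$$

Estimate (7) also holds for complex velocities with $|\arg v|\le\pi/8$. Hence the series for $E(v)-v$ is analytic, and of size $O(g^2/v)$, in a disc of radius $v/4$. Cauchy's estimate gives $dE/dv=1+O(g^2/v^2)$. For small $c$, the conductivity $v/E$ is thus a single-valued analytic function of the field.

**Force correlations.** Insert (14) for $O=F_0$ and $O'=F_x$. Dropping the restriction on $\ell$ in the trace term costs an exponentially small error. Therefore
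$$\langle F_0;F_x\rangle=-\sum_{a,b,a',b'}H(a,b)H(a',b')\,G(x+a'-b)\,G(x+b'-a)+O(|x|^{-8}),$$
$$H(a,b)=\sum_P(F_0)_P\sum_{\Gamma\to P}z_\Gamma\langle PP_\Gamma\rangle_0\sum_{\gamma,\gamma'\in\Gamma}\delta_{a,x_\gamma}\,(\operatorname{adj}\mathcal G_\Gamma)_{\gamma\gamma'}\,q_{\gamma'}(b).$$
Here and in (18) and (19), the error constants may depend on $v$.

The kernel $H$ decays exponentially by (13). It is real, by conjugating all monomials. It has cubic symmetry, and $\sum_bH(a,b)=0$.

Replace $G$ by its smooth asymptotic form and expand in $a,b,a',b'$. A term survives the sum only if it contains both $b$ and $b'$ and has even degree in each of the pairs $(a,b)$ and $(a',b')$. The lowest such terms have degree two in each pair.

By cubic symmetry, a factor $b_ib_j$ or $b'_ib'_j$ produces a Laplacian, which annihilates $1/|x|$. What remains is governed by $\sum H(a,b)a_ib_j=\kappa\,\delta_{ij}$ and equals $-\kappa^2\sum_{ij}(\partial_i\partial_jG)^2$. Hence
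$$\boxed{\ \langle F_0;F_x\rangle=-\frac{3\kappa^2}{8\pi^2|x|^6}+O(|x|^{-7}).\ }\tag{18}$$

To lowest order, $H(a,b)=-\langle F_0\,\partial F_a/\partial\alpha_b\rangle_0$ with $F$ from (9). For $a\ne0$, only $b=0$ and $b=a$ contribute, and $H(a,a)=\frac18s^2\,\mathrm{Im}[K(a)^2]$. Thus, at fixed $v$,
$$\kappa=\frac{s^2}{24}\sum_a|a|^2\,\mathrm{Im}[K(a)^2]+O(g^6).$$
The sum is analytic for $v>0$. At large $v$ the six neighbours dominate, with $K=(iv+6)^{-2}+O(v^{-4})$, and the sum is $144v^{-5}+O(v^{-6})$. So $\kappa\ne0$ at weak disorder for all $v$ outside a discrete set.

The sign and exponent in (18) are those found by Majumdar and Dhar for minimal heights in the Abelian sandpile [18]. Such correlations thus occur in the smooth sliding state, far from the depinning transition.

**Phase correlations.** Let $D(p)$ be the Fourier transform of $\langle F_0;F_x\rangle$. By (15), its finite-volume versions converge uniformly. The oscillating part contributes at most one to $2M$, by (8). Equation (5) then gives
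$$2M(x)=\int\!\frac{d^3p}{(2\pi)^3}\,\frac{2(1-\cos px)}{\omega_p^2}\,D(p)+O(1).$$
The Riemann sums converge because the integrand is $O(|p|^{-2})$ at fixed $x$.

By (18) and symmetry, $D(p)=D+O(p^2)$. Hence $D(p)/\omega_p^2-D/|p|^4$ is integrable, and
$$\boxed{\ 2M(x)=\frac{|x|}{L_1}+O(1),\qquad \frac1{L_1}=\frac{D}{4\pi}.\ }\tag{19}$$
Together with (17), this expresses the correlation length exactly through the sample-to-sample fluctuations of the field.

To lowest order, $\sum_xF_x=\frac12\sum_{x,y}\mathrm{Im}K(x-y)\,\zeta_x^*\zeta_y$. Taking its variance and bounding the remainder by (15), we find
$$D=\frac{s^2}4\sum_{x\ne0}[\mathrm{Im}K(x)]^2+\frac{\operatorname{Var}|\xi|^2}{4}[\mathrm{Im}K(0)]^2+O\Bigl(\frac{g^6}{\mu^3v^4}\Bigr).\tag{20}$$
The first sum is positive, since the symbol of $\mathrm{Im}K$ is not constant. At every $v$, therefore, $D>0$ for small $g$. By analyticity, $D>0$ for all but at most finitely many $g\in(0,cv]$.

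**Velocity correlations and noise.** We have
$$\mathcal C(x,t)=\sum_{n\ne0}\mathcal C_n(x)e^{invt},\qquad \mathcal C_n(x)=\langle W_x^{(n)}W_0^{(-n)}\rangle .$$
These observables carry charge, so their means vanish and only the exponential term of (15) appears:
$$\boxed{\ \sum_n|\mathcal C_n(x)|\le Ce^{-\mu|x|/8}.\ }\tag{21}$$
The velocity coherence length is thus at most $C\max(1,v^{-1/2})$.

The normalized current fluctuation $N^{-1/2}\sum_x\dot u_x/v$ has the limiting autocorrelation $\sum_nS_ne^{invt}$, where $S_n=\sum_x\mathcal C_n(x)$. Since $W^{(n)}$ has degree at least $|n|$,
$$S_1=\frac{s}{4v^2}+O\Bigl(\frac{g^4}{\mu^3v^4}\Bigr),\qquad 0\le S_n\le\frac{C}{\mu^3}\Bigl(\frac g{2cv}\Bigr)^{2|n|}.\tag{22}$$
This is a pure line spectrum with geometrically bounded harmonics.

**Comparison with the Hartree approximation.** For fixed $\chi$ and $g^{2/5}\ll v\ll1$, the remainders in (16), (20) and (22) are relatively small, and $\omega_p$ may be replaced by $p^2$. The required integrals are
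$$\int\!\frac{d^3p}{(2\pi)^3}\frac{v}{v^2+p^4}=\frac{\sqrt v}{4\sqrt2\,\pi},\qquad\int\!\frac{d^3p}{(2\pi)^3}\frac{v^2}{(v^2+p^4)^2}=\frac1{16\sqrt2\,\pi\sqrt v}.$$
In the reduced units of [4], with length $8\pi/s$ and time $(8\pi/s)^2$, we obtain
$$E\simeq v+(v/2)^{1/2},\qquad L_1\simeq(32v)^{1/2}.$$

The first formula establishes the law of [3] in this window. The second is twice the Hartree value. That value results if only the term $x=0$ is kept in (17), because $\langle F_0;F_0\rangle\simeq\frac18s^2\sum_x|K(x)|^2\simeq2D$. Anticorrelations between different sites remove half of it.

The condition $g\le cv$ cannot be improved for this series except in the constant. For constant $\zeta$ and $m=0$, Eq. (4) gives $F=v-(v^2+|\zeta|^2)^{1/2}$, whose radius of convergence is $v$.

**Low velocities.** Now let $|\xi|$ be unbounded with finite variance, as for the Gaussian disorder of [4], and of arbitrary strength. Take $L\to\infty$ before $m\to0^+$. Appendix B proves that for every $v_0$ there is a finite $L_*$ such that
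$$\liminf\,2M(x)\ge|x|/L_*\qquad\text{for all }0<v\le v_0,\ |x|\ge C.\tag{23}$$
It also proves, for all $v>0$, $L$ and $m>0$,
$$\frac{E_*}{v}-1\le\mathcal C(0,0)=\frac{\langle E\rangle}v-1\le\frac{\langle|\xi|\rangle}{v},\qquad E_*=\langle(|\xi|-26\pi)_+\rangle>0 .\tag{24}$$

Thus $L_1$ does not diverge at threshold, in agreement with the renormalization group picture [8], and the relative velocity variance diverges with exponent exactly one. The Hartree laws $v^{-0.12}$ and $v^{-0.75}$ cannot be asymptotic in the lattice model. Our constants are poor at weak disorder, so these laws may still describe an intermediate range.

## 6 Conclusions

In terms of the distorted impurity phases, the sliding state is a local function of independent variables, weighted by a single determinant. The disconnected part of that determinant is a total derivative. This yields a convergent solution for bounded pinning with $g\le cv$, although the static distortion is unbounded.

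The solution separates two kinds of observables. Those oscillating at a nonzero harmonic of the washboard frequency decorrelate exponentially. The time-averaged force has sandpile-like power-law correlations, and their sum fixes the phase correlation length.

Near threshold we have obtained only the bounds (23) and (24). A matching upper bound on the roughness remains open there, as does the extension of the series to unbounded amplitudes.

## Appendix A: Proof of the kernel bound

By periodization it suffices to prove (7) on $\mathbb Z^3$. We allow $|\arg v|\le\pi/8$, with $|v|$ in place of $v$ in the bound and in $w$. Take $n>0$; the other sign is treated by the opposite rotation. Along the ray $\arg z=-\pi/4$,
$$K_n=\int e^{-(inv+m^2)z}\,e^{z\Delta}\,dz,\qquad |e^{-(inv+m^2)z}|\le e^{-n|v||z|/3}.$$
The kernel of $e^{z\Delta}$ is a product of three factors
$$Q_z(j)=\int_{-\pi}^\pi\frac{dp}{2\pi}\,e^{ipj-2z(1-\cos p)} .$$

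For $0\le\eta\le2$ we have $\mathrm{Re}\,[z(1-\cos(p\pm i\eta))]\ge|z|(p^2/C-C\eta^2)$. Shifting the contour gives
$$|Q_z(j)|\le C(1+|z|)^{-1/2}e^{C|z|\eta^2-\eta|j|}.$$
Choose $\eta=2\mu+(1+|z|)^{-1/2}$. Then $\sum_j|Q_z(j)|e^{2\mu|j|}\le Ce^{C|z|\mu^2}$. For small $c_0$, integration over $z$ yields
$$\sum_x|K_n(x)|e^{2\mu|x|}\le\frac C{n|v|}.$$

For $|v|\le1$ this proves (7), since $1+|v|r\le Ce^{\mu r}$. For $|v|>1$, the identity $K_n(x)=\Delta K_n(x)/(inv+m^2)$, valid for $x\neq0$, supplies the additional factor $1/|v|$.

## Appendix B: Bounds at arbitrary velocity

Let $m>0$. A shift of time then sets $E=0$. We use this convention and drop the condition $\sum h_x=0$, which does not affect (2). We also allow the pinning force at one site to be replaced by a constant.

**Existence and comparison.** The period map of $\varphi-vt$ sends a sufficiently large cube into itself. Brouwer's theorem therefore gives a sliding state.

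A subsolution $\varphi$ lies below a supersolution $\varphi'$ if both advance by $2\pi$ per period. Otherwise $\varphi'(\cdot+\tau)$ would touch $\varphi$ from above for some $\tau>0$, and the computation (3) would give $0\ge m^2v\tau$.

Applying the same argument to time translates shows that solutions increase strictly in time. Hence $\dot u_x\ge-v$, which implies $|u_x|\le\pi$.

Comparison also holds for two sliding states whose equations differ only at a site $y$, provided $\varphi_y\le\varphi'_y$. Strict increase prevents the touching from occurring at $y$.

**A strong impurity acts as a constant force.** Fix $y$ and put $a=|\xi_y|$. Let $\varphi^{[\eta]}$ be the state in which the pinning force at $y$ is replaced by $-\eta$. For $v\le v_0$ and $b=v_0+40\pi$ we claim
$$\varphi^{[a]}\le\varphi\le\varphi^{[a-b]}.\tag{25}$$
The first inequality holds because $\varphi^{[a]}$ is a subsolution.

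For the second, consider the elastic force $T=\Delta\varphi_y+m^2(vt-\varphi_y)$. It differs from its time average by at most $13\pi$. At some time the pinning force equals $-a$, and then $T\ge a$ because $\dot\varphi_y\ge0$. Thus $\overline T\ge a-13\pi$.

In the state $\varphi'=\varphi^{[a-b]}$, the average elastic force is $v+a-b$. The difference $k=h-h'$ therefore satisfies
$$[(\Delta-m^2)k]_y\ge b-v-13\pi\ge27\pi .$$
Suppose $\rho=\max_t(\varphi_y-\varphi'_y)>0$, and put $j=\lceil\rho/2\pi\rceil$. Away from $y$, the function $\varphi'+2\pi j$ is a supersolution, and at $y$ it dominates $\varphi$. The preceding comparison gives $k_x\le2\pi j<\rho+2\pi$ for every $x$. Also $k_y\ge\rho-2\pi$. Hence $[(\Delta-m^2)k]_y\le24\pi+2\pi$, a contradiction. So $\rho\le0$, and comparison proves (25).

**Roughness.** Let $G_m=(m^2-\Delta)^{-1}$, now including the zero mode. Adding $\eta G_m(\cdot-y)$ to $\varphi^{[\eta]}$ removes the constant force and merely rotates the other $\xi_x$. This statistical tilt symmetry [19] gives
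$$\langle h_x^{[\eta]}\rangle=\langle h_x^{[0]}\rangle-\eta G_m(x-y).$$
By (25), the conditional mean is
$$\bigl\langle h_x\,\big|\,|\xi_y|=a\bigr\rangle=\langle h_x^{[0]}\rangle-(a-\theta)\,G_m(x-y),\qquad0\le\theta\le b,$$
where $\theta$ may depend on $a$ and $x-y$.

Choose a threshold $a_*$ so large that the conditional means of $|\xi|$ above and below it differ by some $\delta\ge2b$. Let $p_*\in(0,1)$ be the probability of exceeding it, and let $\psi_y$ be the centred, normalized indicator of $|\xi_y|>a_*$. With $\sigma=\frac12\delta\sqrt{p_*(1-p_*)}$,
$$\sigma G_m(x-y)\le-\langle\psi_yh_x\rangle\le3\sigma G_m(x-y).$$

The $\psi_y$ are orthonormal. Bessel's inequality, used as in [20], gives
$$2M(x)\ge\langle(h_x-h_0)^2\rangle\ge\sigma^2\sum_y\bigl[G_m(y)-3G_m(x-y)\bigr]_+^2 .$$
Keep only the sites with $|x|/20\le|y|\le|x|/10$, and let $L\to\infty$ and then $m\to0$. There are at least $|x|^3/C$ such sites. For large $|x|$, each bracket exceeds $1/(4\pi|x|)$. This proves (23).

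**Velocity variance.** Return to the convention $\sum h_x=0$. Multiply (1) by $\dot\varphi_x$, sum over $x$, and average over a period. This gives the familiar energy balance $\sum_x\overline{\dot\varphi_x^2}=NEv$ (compare [12]), which is the equality in (24). The upper bound follows from (5) and $|F_x|\le|\xi_x|$.

For the lower bound, the pinning force does no net work over a period, while $T\ge a-26\pi$ at all times. Hence $\overline{\dot\varphi_y^2}=\overline{T\dot\varphi_y}\ge v(a-26\pi)_+$. Averaging over the disorder completes the proof of (24).
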